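\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
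\newcommand{\Mp}{\widetilde{\mathrm{Sp}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{The metaplectic weighted fundamental lemma\\ for all spherical functions and all residual characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the weighted fundamental lemma for Weil's metaplectic group over every non-archimedean local field of characteristic $\neq 2$, for every element of the spherical Hecke algebra. Dyadic fields are included; for them the unit is replaced by the character of a finite Weil representation. The theorem of W.-W.~Li, which is unconditional since the work of Halleck-Dub\'e, concerns the unit element over $p$-adic fields with $p$ large. We derive the general case from the local matching theorems in the stabilization of the trace formula, and reach positive characteristic by means of close fields.
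\end{abstract}

\tableofcontents

\section{Introduction}

The stabilization of the trace formula for the metaplectic group $\Mp(W)$ uses an identity between weighted orbital integrals at the unramified places. Li \cite{Li12a} formulated this identity, the analogue of Arthur's conjecture \cite[5.1]{Ar02}. For $p$-adic fields with $p$ large, he reduced it to the standard and non-standard weighted fundamental lemmas for Lie algebras. Chaudouard and Laumon \cite{CL} proved the standard one in the split case, and Halleck-Dub\'e \cite{HD} has recently proved both in general. Li's theorem is therefore unconditional, but it remains confined to the unit of the Hecke algebra and to large $p$. This article removes both restrictions, as well as the restriction to characteristic zero.

Let $F$ be a non-archimedean local field of characteristic $\neq2$ and residual characteristic $p$. Put $G=\Sp(W)$ with $\dim W=2n$, and let $\tilde G$ be its eightfold covering. The dual group is $\Sp(2n,\C)$; let $\hat T$ be its diagonal torus. Fix a Levi subgroup $M$ and an elliptic endoscopic group $M^!$ of $\tilde M$. They determine a finite family of elliptic endoscopic groups $G[s]$ of $\tilde G$, indexed by $s\in\cE_{M^!}(\tilde G)$, each having $M^!$ as a Levi subgroup.

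For odd $p$ the covering splits over a hyperspecial subgroup $K$, and the Satake transform identifies the spherical Hecke algebra with the Weyl-invariant polynomials on $\hat T$. For $p=2$ there is no splitting. The substitute is an irreducible representation $\tau$ of $\tilde K$, of dimension $|2|^{-n}$, contained in the Weil representation. There is again a Satake transform, and the polynomial $1$ corresponds to the complex conjugate of the character of $\tau$.

In all cases an invariant polynomial $a$ thus defines spherical functions on $\tilde G$ and on every $G[s]$. From them one forms an endoscopic weighted orbital integral $r^{\tilde G}_{M^!}(\cdot,a)$ and stabilized functions $s^{G[s]}_{M^!}(\cdot,a)$. Our result, Theorem \ref{thm:main}, is that
\[
 r^{\tilde G}_{M^!}(\gamma,a)=\sum_{s\in\cE_{M^!}(\tilde G)} i_{M^!}(\tilde G,G[s])\,s^{G[s]}_{M^!}(\gamma[s],a)
\]
for every $F$, every $a$ and every $G$-regular $\gamma\in M^!(F)$. The coefficients $i_{M^!}$ and the twist $\gamma\mapsto\gamma[s]$ are those of \cite{Li12a}. No correction term appears when $p=2$.

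\paragraph{Methodology}
Descent to Lie algebras needs large $p$, so we go in the opposite direction. The stabilization of the trace formula uses the weighted fundamental lemma only at almost all places, but it produces a matching of \emph{invariant} weighted orbital integrals over every $p$-adic field. The difference between invariant and ordinary weighted orbital integrals is governed by weighted characters. For spherical functions we control this difference with three ingredients:
\begin{itemize}
\item a closed formula for the weighted characters, the same for $\Mp(2n)$ and $\SO(2n+1)$, even when $p=2$;
\item the unweighted fundamental lemma for all spherical functions and all $p$;
\item an identity between indices of centres of dual groups.
\end{itemize}
The resulting theorem has no condition on the ramification of $F$. This allows us to pass to local function fields of any odd characteristic.

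The deep inputs are the matching theorems of Arthur \cite{Ar03} and Li \cite{Li21}, recalled in Theorem \ref{thm:match}, and Li's spectral transfer \cite{Li19}, which uses \cite{Ar13,AGIKMS}. They rest on the weighted fundamental lemmas for Lie algebras in large residual characteristic. These are supplied by the preprint \cite{HD}, together with the change of characteristic in \cite{Wa09}. In particular, we use the known case of large $p$ and do not give a new proof of it. As in \cite{Li12a}, only $G$-regular elements are considered.

\paragraph{Earlier work}
The identity for the unit is extended to singular elements in \cite[Theorem 5.6.3]{Li21}; it is stated there for $p>5$, the regular case being quoted from \cite{Li12a}. For $M=G$, $p$ odd and $F$ of characteristic zero, our theorem is due to Luo \cite{Luo18}. Passing from the unit at almost all places to the whole Hecke algebra at all places is an idea of Hales \cite{Ha95} in the unweighted linear case. Our use of elliptic characters for that step follows \cite{LMW}.

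The representation $\tau$ and its Hecke algebra come from Takeda and Wood \cite{TW}. Chen and Li \cite{CL23,CL25} obtained a Gindikin--Karpelevich formula in that setting and related it to endoscopy. We give short direct proofs of what we need from this theory. The identity between centres is a variant of Arthur's combinatorial identity \cite{Ar99}, which serves on the spectral side of the stable trace formula. The method of close fields goes back to Deligne and Kazhdan \cite{Ka86}. For the unweighted linear case in large positive characteristic, see \cite{CCH}.

\paragraph{Organization of this article}
Conventions are fixed in \S\ref{sec:not}, and endoscopy is recalled in \S\ref{sec:endo}. In \S\ref{sec:stat} we define the spherical Hecke algebra, state the theorem, and check it by hand for the unit in rank one. Spherical representations and the unweighted lemma are treated in \S\ref{sec:sph}, and weighted characters in \S\ref{sec:inv}. The proof in characteristic zero is completed in \S\ref{sec:comp}. Positive characteristic is the subject of \S\ref{sec:pos}.

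\section{Notations and conventions}\label{sec:not}

\paragraph{Local fields}
The field $F$ has ring of integers $\oo$, uniformizer $\varpi$, valuation $v$, and a residue field with $q$ elements. Its characteristic is $\neq2$. In \S\S\ref{sec:sph}--\ref{sec:comp} it is assumed to be zero.

\paragraph{The metaplectic group}
The covering $\tilde G$ depends on an additive character $\psi$ and on the symplectic form $\ang{\cdot|\cdot}$ only through $\psi\circ\ang{\cdot|\cdot}$. After rescaling both, we may assume that
\[ \psi(x\oo)=1\iff x\in2\oo. \]
A symplectic basis identifies $W$ with $F^n\times F^n$. It provides the lattice $\Lambda=\oo^n\times\oo^n$, its stabilizer $K\subset G(F)$, and the diagonal torus $T$. For odd $p$ this is the setting of \cite{Li12a}.

The Heisenberg operators on $C_c^\infty(F^n)$ are $\rho(x,y)\phi(z)=\psi(y\cdot z+\frac12x\cdot y)\phi(z+x)$. They and the Weil representation $\omega$ satisfy
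\[
 \rho(w)\rho(w')=\psi(\tfrac12\ang{w|w'})\rho(w+w'),\qquad \omega(\tilde g)\rho(w)\omega(\tilde g)^{-1}=\rho(gw).
\]
The characters of the even and odd parts of $\omega$ are $\Theta^\pm$, and $\Theta=\Theta^++\Theta^-$. The covering splits over the Siegel parabolic subgroup, whose usual generators act by
\begin{equation}\label{eq:schr}
 \omega(\sd(\alpha))\phi(z)=|\det\alpha|^{1/2}\phi(z\alpha),\qquad
 \omega(\su(b))\phi(z)=\psi(\tfrac12 zb\,{}^tz)\phi(z),
\end{equation}
for $\alpha\in\GL(n,F)$ and $b$ symmetric. The Weyl group is represented in $\tilde K$ by permutations and partial Fourier transforms, so it preserves the splitting over $T(F)$. These splittings identify each Levi subgroup of $\tilde G$ with a product $\prod_i\GL(n_i,F)\times\Mp(W^\flat)$. Such a product is said to be of \emph{metaplectic type}. On these groups, representations are genuine and test functions are anti-genuine. We often omit the tilde on subgroups.

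\paragraph{Groups and dual groups}
A \emph{linear} group will mean a product of groups $\GL(k)$ and split groups $\SO(2k+1)$. The letter $\cG$ denotes a group which is either linear or of metaplectic type. It comes with the maximal torus $T=\mathbb G_m^n$, the Weyl group $W^\cG$, and the group $K$ of integral points. All Levi subgroups contain $T$, and $\cL(M)=\cL^\cG(M)$ and $\cP(M)$ have their usual meaning.

The dual group $\hat\cG$ is a product of complex general linear and symplectic groups, with maximal torus $\hat T=(\C^\times)^n$. Centralizers of semisimple elements in $\hat\cG$ are connected. Let $\Phi(\cG)\subset X^*(\hat T)=X_*(T)=\Z^n$ be its set of roots. Thus $\Phi(\tilde G)=\{\pm e_i\pm e_j,\pm2e_i\}$. A parabolic subgroup $P$ determines the subset $\Phi_P$ corresponding to its unipotent radical. For $c\in\hat T$ and $\xi\in\Z^n$ we write $c^\xi=\xi(c)$. Put
\[
 \ZZ(\cG)=\begin{cases} Z_{\hat\cG}&\text{if $\cG$ is linear},\\ Z_{\hat\cG}^0&\text{if $\cG$ is of metaplectic type}.\end{cases}
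\]

\paragraph{Measures}
We give $\fa_T=\R^n$ its standard inner product. Then $\fa_L=\Phi(L)^\perp$ for each Levi subgroup $L$, and $\xi_L$ denotes the orthogonal projection of $\xi$ to $\fa_L$. The inner product fixes the measures on all the spaces $\fa_M^L$, hence Arthur's weights $v_M$. On $\cG$, its Levi subgroups and its unipotent radicals, the intersection with $K$ has volume one. Centralizers of corresponding regular elements are isomorphic tori, and they receive corresponding measures.

\section{Metaplectic endoscopy}\label{sec:endo}

\subsection{Endoscopic data}
We restate the definitions of \cite[\S3]{Li12a} in a form that also covers linear groups. For $s\in\hat T$, let $\cG[s]$ be the linear group with maximal torus $T$ such that
\[ \Phi(\cG[s])=\{\beta\in\Phi(\cG):s^\beta=1\}. \]
We call $s$ \emph{elliptic} for $\cG$ if $\fa_{\cG[s]}=\fa_\cG$. For $\cG=\tilde G$ this means $s^2=1$, and then $G[s]=\SO(2n'+1)\times\SO(2n''+1)$, where $n'$ and $n''$ count the coordinates $+1$ and $-1$ of $s$.

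Let $M$ be a Levi subgroup of $\cG$, let $s_0$ be elliptic for $M$, and put $M^!=M[s_0]$. Define
\begin{gather*}
 \cE_{M^!}(\cG)=\{s\in s_0\ZZ(M)/\ZZ(\cG): s\text{ is elliptic for }\cG\},\\
 i_{M^!}(\cG,\cG[s])=\frac{[\ZZ(M^!):\ZZ(M)]}{[\ZZ(\cG[s]):\ZZ(\cG)]}.
\end{gather*}
This set is finite, and $M^!$ is a Levi subgroup of each $\cG[s]$.

For $s$ elliptic for $\cG$, let $\zeta_\cG(s)\in\{\pm1\}^n\subset T(\oo)$ have $j$-th coordinate $s_j$ if $j$ belongs to the metaplectic factor of $\cG$, and $1$ otherwise. The correspondence of geometric semisimple classes from $\cG[s]$ to $\cG$ is induced by $t\mapsto\zeta_\cG(s)t$ on $T$. For $s\in\cE_{M^!}(\cG)$, put
\[ z^\cG_M[s]=\zeta_\cG(s)\zeta_M(s_0),\qquad \gamma[s]=z_M^\cG[s]\,\gamma\quad(\gamma\in M^!(F)). \]
The element $z_M^\cG[s]$ is central in $M^!$, and it is trivial if $\cG$ is linear. If $L\in\cL(M)$, $t\in\cE_{M^!}(L)$ and $s\in\cE_{L[t]}(\cG)$, the definitions give
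\begin{equation}\label{eq:trans}
 z_M^\cG[s]=z_M^L[t]\,z_L^\cG[s],\qquad
 i_{M^!}(\cG,\cG[s])=i_{M^!}(L,L[t])\,i_{L[t]}(\cG,\cG[s]).
\end{equation}

\subsection{Transfer factors}
We shall treat two situations simultaneously.
\begin{itemize}
\item[\textbf{(A)}] $\cG$ is of metaplectic type, and $s_0$ is any elliptic element for $M$.
\item[\textbf{(B)}] $\cG$ is linear and $s_0=1$, so that $M^!=M$.
\end{itemize}
An element $\gamma\in M^!(F)$ is \emph{$\cG$-regular} if it corresponds to a class of $M$ that is strongly regular semisimple in $\cG$. Then $\gamma[s]$ is strongly regular in $\cG[s]$ for each $s\in\cE_{M^!}(\cG)$.

In situation (B), $\Delta(\gamma,\delta)$ is $1$ if $\gamma$ and $\delta$ are stably conjugate in $M$, and $0$ otherwise. For transfer from a linear group $\cG$ to $\cG[s]$ we use the obvious embedding of $L$-groups and the Langlands--Shelstad factor, without $\Delta_{\mathrm{IV}}$, normalized to be $1$ on $T$.

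In situation (A), let $\delta\in M(F)$ correspond to $\gamma$, and let $\gamma',\gamma''$ be the components of $\gamma$ in $\SO(2m'+1)$ and $\SO(2m''+1)$. There is a decomposition $W^\flat=W'\oplus W''$ in which the symplectic component of $\delta$ is $(\delta',\delta'')$. Here $\delta'$ has the eigenvalues $\neq1$ of $\gamma'$, and $-\delta''$ has those of $\gamma''$. Write the metaplectic component of $\tilde\delta$ as $\tilde\delta'\tilde\delta''$. Li's factor \cite[5.9]{Li11} is
\begin{equation}\label{eq:Delta}
 \Delta(\gamma,\tilde\delta)=\Delta_0\cdot\frac{(\Theta^+-\Theta^-)(\tilde\delta')}{|(\Theta^+-\Theta^-)(\tilde\delta')|}\cdot\frac{\Theta(\tilde\delta'')}{|\Theta(\tilde\delta'')|},
 \qquad \Delta_0=\sgn_{E/E^\#}(\kappa).
\end{equation}
In this formula $E=F[\delta'']$, the subalgebra $E^\#$ is fixed by $\delta''\mapsto\delta''^{-1}$, and $\sgn_{E/E^\#}$ is the product of the norm residue characters of the factors of $E^\#$. Finally $\kappa=P_{\delta'}(\delta'')(-\delta'')^{-m'}\det(\delta'+1)$, where $P_{\delta'}$ is the characteristic polynomial. The formula also makes sense in odd characteristic, and we take it as the definition there. Its explicit shape is used only in \S\ref{sec:pos}.

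\section{Weighted orbital integrals and stabilized functions}\label{sec:stat}

\subsection{The spherical Hecke algebra}
The map $w\mapsto\rho(w)$ is a representation of $2\Lambda$. Let $e$ be its average over $2\Lambda$, and let $V$ be the image of $e$. It consists of the functions on $\oo^n/2\oo^n$, so it has dimension $d=|2|^{-n}$. Let $\tau$ be the representation of $\tilde K$ on $V$, and put
\[ \Xi(\tilde g)=\tr(e\,\omega(\tilde g)). \]

\begin{definition}
The spherical Hecke algebra is
\[ \cH(\tilde G)=\{h\,\overline\Xi: h\in C_c(K\backslash G(F)/K)\}. \]
We put $f_K=\one_K\overline\Xi$. For a linear group, $\tau$ is the trivial representation of $K$ and $\cH$ is the usual spherical Hecke algebra. For a group of metaplectic type we take tensor products. A representation is \emph{spherical} if it contains $\tau$.
\end{definition}

The elements of $\cH(\cG)$ are invariant under conjugation by $K$. If $p$ is odd, $V$ is the line that defines the splitting over $K$ in the lattice model. Then $f_K$ is the function of \cite{Li12a}, and the next lemma shows that $\cH(\tilde G)$ consists of all anti-genuine bi-$K$-invariant test functions.

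\begin{lemma}\label{lem:mult}
The representation $\tau$ is irreducible. If $\Psi:\tilde G\to\End(V)$ satisfies $\Psi(k\tilde gk')=\tau(k)\Psi(\tilde g)\tau(k')$ for $k,k'\in\tilde K$, then $\Psi(\tilde g)=h(g)\,e\,\omega(\tilde g)|_V$ for a bi-$K$-invariant function $h$ on $G(F)$.
\end{lemma}
\begin{proof}
Fix $\tilde g$. Put $\Lambda'=g^{-1}\Lambda$ and $A=\omega(\tilde g)^{-1}\Psi(\tilde g)e$. This operator has finite rank and commutes with the inverse image of $\Sp(\Lambda)\cap\Sp(\Lambda')$. Moreover $A=A\rho(u)=\rho(u')A$ for $u\in2\Lambda$ and $u'\in2\Lambda'$. Since $\rho$ is irreducible, $A$ is determined by the function $\varphi(w)=\tr(A\rho(w))$. This function is invariant under $\Sp(\Lambda)\cap\Sp(\Lambda')$, and
\begin{equation}\label{eq:quasi}
 \varphi(w)=\psi(\tfrac12\ang{u|w})\varphi(w+u)=\psi(\tfrac12\ang{w|u'})\varphi(w+u').
\end{equation}

Suppose $w\notin2(\Lambda+\Lambda')$. By duality there is $u_0\in\Lambda\cap\Lambda'$ with $b:=\ang{u_0|w}\notin2\oo$. For $y\in\oo$ we have $2y/b\in\oo$. So the transvection $x\mapsto x+(2y/b)\ang{u_0|x}u_0$ preserves $\Lambda$ and $\Lambda'$, and it sends $w$ to $w+2yu_0$. By \eqref{eq:quasi}, $\varphi(w)=\psi(-yb)\varphi(w)$ for all $y\in\oo$, whence $\varphi(w)=0$. On $2(\Lambda+\Lambda')$, \eqref{eq:quasi} determines $\varphi$ from $\varphi(0)$. Therefore the possible values of $\Psi(\tilde g)$ span at most a line.

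The case $\tilde g=1$ shows that $\tau$ has scalar commutant. It remains to see that $e\,\omega(\tilde g)e\neq0$. By the Cartan decomposition we may take $\tilde g=t\in T(F)$. Then $(\omega(t)\phi_0,\phi_0)>0$ for $\phi_0=\one_{2\oo^n}\in V$, by \eqref{eq:schr}.
\end{proof}

\begin{lemma}\label{lem:jac}
Let $P=MU$ be a parabolic subgroup of $\cG$. The representation of $K\cap M$ on the $U\cap K$-invariants of $\tau$ is the representation $\tau_M$ attached to $M$. Consequently
\[ \Hom_K(\tau,\Ind_P\pi)=\Hom_{K\cap M}(\tau_M,\pi) \]
for every representation $\pi$ of $M$, where $\Ind_P$ is normalized induction.
\end{lemma}
\begin{proof}
We may assume that $\cG=\tilde G$ and that $P$ is standard, with its $\GL$ factors in the first $r$ coordinates. Invariance under $\su(b)$, for $b$ integral, diagonal and supported in these coordinates, forces $z_j^2\in4\oo$ for $j\le r$ on the support. So the invariants lie in $\one_{2\oo^r}\otimes V^\flat$, where $V^\flat$ is the analogue of $V$ for $W^\flat$. Conversely, \eqref{eq:schr} shows that $U\cap K$ and the groups $\GL(n_i,\oo)$ act trivially on this subspace. The last assertion follows from the Iwasawa decomposition and Frobenius reciprocity.
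\end{proof}

For $c\in\hat T$, let $\Ind(c)$ be the principal series induced from the unramified character $\varpi^\xi\mapsto c^\xi$ of $T(F)$. It contains $\tau$ exactly once, so it has a unique spherical constituent $\pi_c$. For $f\in\cH(\cG)$ put $\hat f(c)=\tr\Ind(c)(f)$. In particular $\hat f_K=1$.

\begin{proposition}\label{prop:satake}
The map $f\mapsto\hat f$ is a bijection from $\cH(\cG)$ onto $\C[\hat T]^{W^\cG}$. The irreducible spherical representations are the $\pi_c$, and $\cH(\cG)$ annihilates all other irreducible representations.
\end{proposition}
\begin{proof}
This is classical for linear groups, so take $\cG=\tilde G$. The idempotent of $\tau$ is $e_\tau=df_K$. The algebra $e_\tau*C_c^\infty(\tilde G)*e_\tau$ is the tensor product of $\End(V)$ and its subalgebra of functions invariant under $K$-conjugation. These functions are the $\overline{\tr\Psi}$, with $\Psi$ compactly supported and as in Lemma \ref{lem:mult}. So this subalgebra is $\cH(\tilde G)$. Irreducible spherical representations therefore correspond to simple $\cH(\tilde G)$-modules. The module attached to $\pi_c$ is the character $f\mapsto d^{-1}\hat f(c)$. It now suffices to prove the first assertion.

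Let $B=TU$ be the standard Borel subgroup, and put $f_T(t)=\delta_B(t)^{-1/2}\int_{U(F)}f(ut)\dd u$. By Lemma \ref{lem:jac}, $f$ annihilates the ramified principal series. Hence $f_T$ is $T(\oo)$-invariant and $\hat f(c)=\sum_\xi f_T(\varpi^\xi)c^\xi$. For regular $t$, $f_T(t)$ is the normalized orbital integral of $f$, so $\hat f$ is Weyl invariant.

For dominant $\nu$, put $f_\nu=\one_{K\varpi^\nu K}\overline\Xi$. By \cite[4.4.4]{BT}, $U(F)\varpi^\xi$ meets $K\varpi^\nu K$ only if $\xi\le\nu$, and for $\xi=\nu$ the intersection is $U(\oo)\varpi^\nu$. Averaging $\tau$ over $U(\oo)$ gives the orthogonal projection onto $\C\phi_0$, by Lemma \ref{lem:jac}. So the coefficient of $c^\nu$ in $\hat f_\nu$ is a positive multiple of $(\omega(\varpi^\nu)\phi_0,\phi_0)>0$. The transform is thus triangular with non-zero diagonal.
\end{proof}

\subsection{Statement of the weighted fundamental lemma}
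Place ourselves in situation (A) or (B). For a test function $f$ and $\tilde\delta\in M$ strongly regular in $\cG$, put
\[
 J^\cG_M(\tilde\delta,f)=|D^\cG(\delta)|^{1/2}\int_{\cG_\delta(F)\backslash\cG(F)}f(x^{-1}\tilde\delta x)\,v_M(x)\dd x,
\]
where the integral is taken on the underlying algebraic group. Let $a\in\C[\hat T]^{W^\cG}$, and let $f\in\cH(\cG)$ satisfy $\hat f=a$. For $\cG$-regular $\gamma\in M^!(F)$, define
\[
 r^\cG_{M^!}(\gamma,a)=\sum_{\delta\in M(F)/\mathrm{conj}}\Delta(\gamma,\tilde\delta)\,J^\cG_M(\tilde\delta,f).
\]
With this notation, the endoscopic map of Hecke algebras is just the inclusion $\C[\hat T]^{W^\cG}\subset\C[\hat T]^{W^{\cG[s]}}$.

\begin{definition}
For a linear group $H$ and a Levi subgroup $R$, the stabilized functions $s^H_R(\gamma,a)$ are defined by the relations
\begin{equation}\label{eq:defs}
 r^H_R(\gamma,a)=\sum_{s\in\cE_R(H)}i_R(H,H[s])\,s^{H[s]}_R(\gamma,a).
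\end{equation}
The term $s=1$ is $s_R^H(\gamma,a)$, and the other terms involve groups of smaller dimension. For $a=1$ these are Arthur's functions \cite[5.1]{Ar02}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $F$ be any non-archimedean local field of characteristic $\neq2$, and let $\tilde G=\Mp(W)$. Let $M$ be a Levi subgroup, $s_0$ an elliptic element for $\tilde M$, and $M^!=M[s_0]$. For every $a\in\C[\hat T]^{W^G}$ and every $G$-regular $\gamma\in M^!(F)$,
\[
 r^{\tilde G}_{M^!}(\gamma,a)=\sum_{s\in\cE_{M^!}(\tilde G)}i_{M^!}(\tilde G,G[s])\,s^{G[s]}_{M^!}(\gamma[s],a).
\]
\end{theorem}

For $a=1$, $F$ of characteristic zero and $p$ large, this is the identity of \cite[\S4.2]{Li12a}. The following verification is independent of the proof.

\begin{example}
Take $n=1$, $M=T$, $a=1$ and $\gamma\in\oo^\times\setminus\{\pm1\}$. Put $k_\pm=v(1\pm\gamma)$ and $g(k)=\sum_{j=1}^k(1-q^{-j})$. There are two elements $s=\pm1$, each with $G[s]=\SO(3)$ and coefficient $\frac12$. One has $s_T^{\SO(3)}(\pm\gamma,1)=2g(k_\mp)\log q$. So the right-hand side is $(g(k_+)+g(k_-))\log q$.

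The left-hand side is
\[ \log q\int_\oo\overline{\Xi(\sd(\gamma)\su(y))}\,\max(0,k_++k_--v(y))\dd y. \]
Here $\Xi(\sd(\gamma)\su(y))$ is the sum of $\psi(yz^2/2)$ over the $z\in\oo/2\oo$ fixed by $\gamma$. Put $l=\min(v(2),k_-)=\min(k_+,k_-)$. The integral of this sum over $y\in\varpi^j\oo$ is $q^{-j+\min(l,\lfloor j/2\rfloor)}$. Hence the left-hand side is $\log q$ times
\[
 \sum_{j=1}^{k_++k_-}\bigl(1-q^{-j+\min(l,\lfloor j/2\rfloor)}\bigr)=2g(l)+g(k_++k_--l)-g(l)=g(k_+)+g(k_-).
\]
For odd $p$ one of $k_\pm$ vanishes. For $p=2$ both endoscopic terms contribute.
\end{example}

\section{Spherical representations}\label{sec:sph}
From now until the end of \S\ref{sec:comp}, $F$ has characteristic zero.

\subsection{Intertwining operators}
Let $J_{Q|P}$ denote the standard intertwining operators, and put $\bc(x)=(1-q^{-1}x)/(1-x)$. We realize induced representations on spaces of functions on $K$.

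\begin{proposition}[cf.\ \cite{CL23}]\label{prop:GK}
Let $B,B'\in\cP(T)$. On the $\tau$-isotypic subspace,
\[ J_{B'|B}(c)=\prod_{\beta\in\Phi_B\setminus\Phi_{B'}}\bc(c^\beta)\cdot j_{B'|B}, \]
where $j_{B'|B}$ is an isomorphism independent of $c$.
\end{proposition}
\begin{proof}
By multiplicativity we may assume that $B$ and $B'$ are adjacent. Induction in stages and Lemma \ref{lem:jac} then reduce us to semisimple rank one. For $\GL(2)$ and $\SO(3)$ this is the Gindikin--Karpelevich formula. There remains $\Mp(2)$, with $B$ standard and $c^\beta=c^2$.

Let $\chi$ be the unramified character with $\chi(\varpi)=c$. For $\phi\in V$ and $g\in\su(F)\sd(\alpha)K$, put
\[ F_\phi(\tilde g)=\chi(\alpha)|\alpha|^{1/2}\,(\omega(\tilde g)\phi)(0). \]
By \eqref{eq:schr}, $\phi\mapsto F_\phi$ is a $\tilde K$-embedding of $V$ in $\Ind(c)$, and $F_\phi|_{\tilde K}$ does not depend on $c$. Since $\tau$ has multiplicity one, it suffices to show that $\int_FF_\phi(\bar\su(y))\dd y=\bc(c^2)$ for $\phi=\one_\oo$. Here $\bar\su(y)$ is the lower unipotent matrix.

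The operator $\omega(\bar\su(y))$ is the Fourier conjugate of $\omega(\su(-y))$, and the Fourier transform of $\one_\oo$ is a multiple of $\one_{2\oo}$. Hence $(\omega(\bar\su(y))\phi)(0)=\int_\oo\psi(-2yz^2)\dd z$. For $k\geq0$,
\[
 \int_{|y|\le q^k}\int_\oo\psi(-2yz^2)\dd z\dd y=q^k\vol\{z\in\oo:2v(z)\ge k\}=q^{\lfloor k/2\rfloor}.
\]
If $|y|=q^k>1$, then $\bar\su(y)\in\su(F)\sd(y^{-1})K$, and the factor $\chi(\alpha)|\alpha|^{1/2}$ is $(cq^{-1/2})^k$. So for $|c|<1$ the integral equals
\[ 1+\sum_{j\ge1}(q^j-q^{j-1})q^{-j}c^{2j}=\bc(c^2).\qedhere \]
\end{proof}

\subsection{The tempered spectrum}
We use the theory of $R$-groups and elliptic tempered virtual characters \cite{Ar93}, which is extended to coverings in \cite[\S5.4]{Li12b} and \cite{Luo20}. For the Langlands classification on coverings, see \cite{BJ}.

\begin{proposition}\label{prop:temp}
\begin{enumerate}
\item If $c$ is unitary, its $R$-group is trivial and $\Ind(c)$ is irreducible.
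\item Every irreducible tempered spherical representation is an $\Ind(c)$ with $c$ unitary.
\item If $\cG\neq T$, every elliptic tempered virtual character vanishes on $\cH(\cG)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The centralizer of $c$ in $\hat\cG$ is connected. So the stabilizer of $c$ in $W^\cG$ is generated by the reflections in the roots $\beta$ with $c^\beta=1$. By Proposition \ref{prop:GK}, the rank one $\mu$-function of $\beta$ is a constant multiple of $\bc(c^\beta)^{-1}\bc(c^{-\beta})^{-1}$. It vanishes when $c^\beta=1$, so the $R$-group is trivial.

(2) Consider $\pi_c$. After conjugating $c$, we may assume that $|c^\beta|\le1$ for all $\beta\in\Phi_B$. Let $P\supset B$ be the parabolic subgroup whose Levi factor $L$ satisfies $\Phi(L)=\{\beta:|c^\beta|=1\}$. By (1), $\Ind^L(c)$ is irreducible and essentially tempered. So $\Ind(c)=\Ind_P\Ind^L(c)$ is a standard module, and its Langlands quotient is the image of $J_{\bar P|P}$. Since $\bc(x)\ne0$ for $|x|<1$, this image contains $\tau$, and is therefore $\pi_c$. It is tempered only if $P=\cG$ and $c$ is unitary.

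(3) Such a character has the form $f\mapsto\tr(R(r)\Ind_P(\sigma)(f))$. Here $\sigma$ is a discrete series representation of a Levi subgroup $M$, and $r$ is an element of its $R$-group with $\fa_M^r=\fa_\cG$. If it is non-zero on $\cH(\cG)$, then $\sigma$ is spherical by Lemma \ref{lem:jac}. By (2), $\sigma$ is a unitary principal series, which forces $M=T$. By (1), $r=1$, so that $\fa_T=\fa_\cG$.
\end{proof}

\subsection{The unweighted fundamental lemma}
Let $\cI(\cG)$ be the space of test functions modulo those whose regular orbital integrals vanish. Its elements are determined by their traces on irreducible tempered representations. For $H$ linear, let $S\cI(H)$ be the stable quotient of $\cI(H)$. For elliptic $s$ there is a transfer map $\cI(\cG)\to S\cI(\cG[s])$, written $f\mapsto f^{\cG[s]}$; for coverings it is constructed in \cite{Li11} for all $p$.

Denote by $[a]_\cG$ the class in $\cI(\cG)$ of the spherical function with Satake transform $a$, and also its stable image when $\cG$ is linear. Its trace on an irreducible tempered $\pi$ is $a(c)$ if $\pi=\Ind(c)$, and zero if $\pi$ is not spherical. By Lemma \ref{lem:jac}, the constant term of $[a]_\cG$ along a Levi subgroup $M$ is $[a]_M$.

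We need three facts from \cite{Li19} about an elliptic endoscopic group $G[s]$ of $\tilde G$. They hold for all $p$.
\begin{description}
\item[(T1)] Let $M$ be a Levi subgroup for which $s$ is elliptic. The constant term of $f^{G[s]}$ along $M[s]$ is the translate by $z^G_M[s]$ of the transfer of the constant term $f_{\tilde M}$.
\item[(T2)] Let $S\Theta$ be the stable character of a discrete series $L$-packet of $G[s]$. Then $f\mapsto S\Theta(f^{G[s]})$ is a linear combination of elliptic tempered virtual characters of $\tilde G$. This is the main theorem of \cite{Li19}.
\item[(T3)] An element of $S\cI(G[s])$ is zero if its proper constant terms vanish and it is annihilated by all these $S\Theta$. See also \cite{Ar96,Ar13}.
\end{description}

\begin{proposition}\label{prop:FL}
If $s$ is elliptic for $\cG$ and $a\in\C[\hat T]^{W^\cG}$, the transfer of $[a]_\cG$ is $[a]_{\cG[s]}$.
\end{proposition}
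\begin{proof}
For linear groups this is the fundamental lemma for the spherical Hecke algebra, which holds for all $p$ by \cite{Ha95,Ngo}. Comparing constant terms along $T$ shows that our normalization of the transfer factor is the right one.

For groups of metaplectic type we may treat each factor separately. So let $\cG=\tilde G$ and argue by induction on $n$, the case $n=0$ being trivial. Put $\varphi=([a]_{\tilde G})^{G[s]}-[a]_{G[s]}$. Every proper Levi subgroup of $G[s]$ is an $M[s]$ as in (T1), with $M\ne G$. The class $[a]_{M[s]}$ is invariant under translation by $z_M^G[s]$, a central element of $M[s](\oo)$. By (T1) and the induction hypothesis, the proper constant terms of $\varphi$ vanish.

Let $S\Theta$ be as in (T2). It is a sum of discrete series characters, so it annihilates $[a]_{G[s]}$ by Proposition \ref{prop:temp}(3). It annihilates $([a]_{\tilde G})^{G[s]}$ by (T2) and the same proposition for $\tilde G$. Now (T3) gives $\varphi=0$.
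\end{proof}

\section{Invariant weighted orbital integrals}\label{sec:inv}

\subsection{The matching theorems}\label{sec:matching}
We recall Arthur's invariant distributions, with the canonical normalization of \cite{Ar98}; for coverings see \cite{Li12b,Li21}. Let $L$ be a Levi subgroup of $\cG$, let $P\in\cP(L)$, and let $\pi$ be an irreducible tempered representation of $L$. Put $\mu_{Q|P}(\pi)=(J_{P|Q}(\pi)J_{Q|P}(\pi))^{-1}$. The operators
\[
 \mathcal M_Q(\lambda,\pi)=\mu_{Q|P}(\pi)^{-1}\mu_{Q|P}(\pi_{\lambda/2})\,J_{Q|P}(\pi)^{-1}J_{Q|P}(\pi_\lambda),\qquad Q\in\cP(L),\ \lambda\in i\fa_L^*,
\]
form a $(\cG,L)$-family. Let $\mathcal M_L(\pi)$ be its limit in Arthur's sense. The weighted character is $J_L(\pi,f)=\tr(\mathcal M_L(\pi)\Ind_P(\pi)(f))$.

Let $H_L$ be the Harish-Chandra map to $\fa_L$. An element of $\cI_{\mathrm{ac}}(L)$ is a family $(\varphi_X)$, indexed by the image of $H_L$, where $\varphi_X\in\cI(L)$ is supported on $H_L^{-1}(X)$. The space $S\cI_{\mathrm{ac}}(L)$ is defined in the same way, and transfer extends to these spaces. The element $\phi_L(f)\in\cI_{\mathrm{ac}}(L)$ is characterized as follows: the trace of $\phi_L(f)_X$ on $\pi$ is the $X$-th Fourier coefficient of $\lambda\mapsto J_L(\pi_\lambda,f)$. The invariant weighted orbital integrals are defined recursively by
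\begin{equation}\label{eq:JI}
 J_M^\cG(\tilde\delta,f)=\sum_{L\in\cL(M)}I_M^L(\tilde\delta,\phi_L(f)).
\end{equation}
The value $I^L_M(\tilde\delta,\varphi)$ depends only on $\varphi_X$ for $X=H_L(\delta)$. In situation (A) or (B), put
\[ \bI^\cG_{M^!}(\gamma,\varphi)=\sum_{\delta\in M(F)/\mathrm{conj}}\Delta(\gamma,\tilde\delta)\,I^\cG_M(\tilde\delta,\varphi). \]

\begin{theorem}[Arthur, Li]\label{thm:match}
Let $F$ be any finite extension of $\mathbb Q_p$. There are linear forms $S^H_R(\gamma,\cdot)$ on $S\cI_{\mathrm{ac}}(H)$, for $H$ linear, $R$ a Levi subgroup and $\gamma\in R(F)$ strongly regular in $H$, with the following property. In situations (A) and (B), for all $\cG$-regular $\gamma$ and all $\varphi\in\cI_{\mathrm{ac}}(\cG)$,
\begin{equation}\label{eq:match}
 \bI^\cG_{M^!}(\gamma,\varphi)=\sum_{s\in\cE_{M^!}(\cG)}i_{M^!}(\cG,\cG[s])\,S^{\cG[s]}_{M^!}(\gamma[s],\varphi^{\cG[s]}).
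\end{equation}
\end{theorem}

In situation (B), \eqref{eq:match} is the recursive definition of $S^H_R$, and the assertion is that this distribution is stable. That is part of the local theorem stated in \cite[\S6]{Ar02} and proved in \cite{Ar03}; see also \cite[II.1.10]{MW}. In situation (A), \eqref{eq:match} is the $G$-regular case of the local geometric theorem of \cite{Li21}, which is described in \S\S1.3--1.4 there. The $B$-functions of that reference play no role for regular elements.

\subsection{Weighted characters of spherical functions}
Let $\cA(L)$ be the space of $W^L$-invariant formal sums $b=\sum_{\xi\in\Z^n}b_\xi c^\xi$ such that, for each $X\in\fa_L$, only finitely many $\xi$ with $\xi_L=X$ occur. The part of $b$ lying over $X$ is the Satake transform of a function supported on one fibre of $H_L$. So $b$ defines an element $[b]_L\in\cI_{\mathrm{ac}}(L)$, and Proposition \ref{prop:FL} extends to $\cA(L)$ one fibre at a time.

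Put
\[
 \wp(x)=-\frac{\log q}{2}\cdot\frac{1-q^{-2}}{(1-q^{-1}x)(1-q^{-1}x^{-1})}=-\frac{\log q}2\sum_{k\in\Z}q^{-|k|}x^k\qquad(|x|=1).
\]
Note that $\wp(x)=\wp(x^{-1})$. Let $\cB^\cG(L)$ be the set of subsets $\Sigma\subset\Phi(\cG)/\{\pm1\}$ such that $(\beta_L)_{\beta\in\Sigma}$ is a basis of $\fa_L^\cG$. Define
\[
 \wp_\Sigma(c)=\vol\Bigl(\fa_L^\cG\Big/\sum_{\beta\in\Sigma}\Z\beta_L\Bigr)\prod_{\beta\in\Sigma}\wp(c^\beta),\qquad
 \bfm_L^\cG=\sum_{\Sigma\in\cB^\cG(L)}\wp_\Sigma.
\]
The $\beta_L$ are linearly independent, so the expansion of $\wp_\Sigma$ has at most one term over each point of $\fa_L$. Hence $a\,\bfm_L^\cG\in\cA(L)$ for every $a\in\C[\hat T]^{W^\cG}$.

\begin{proposition}\label{prop:phi}
For $f\in\cH(\cG)$ we have $\phi_L(f)=[\hat f\,\bfm_L^\cG]_L$. Consequently, in situation (A) or (B),
\begin{equation}\label{eq:rI}
 r^\cG_{M^!}(\gamma,a)=\sum_{L\in\cL(M)}\bI^L_{M^!}\bigl(\gamma,[a\,\bfm_L^\cG]_L\bigr).
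\end{equation}
\end{proposition}
\begin{proof}
Let $\pi$ be an irreducible tempered representation of $L$. If it is not spherical, then $\Ind_P(\pi_\lambda)(f)=0$ for all $\lambda$, by Lemma \ref{lem:jac}. Otherwise $\pi=\Ind^L(c)$ with $c$ unitary, by Proposition \ref{prop:temp}. We must show that $J_L(\pi,f)=\hat f(c)\bfm_L^\cG(c)$. Only Fourier coefficients along $i\fa_L^*$ matter, so we may assume that $c^\beta\ne1$ for $\beta\notin\Phi(L)$.

The image of $\Ind_P(\pi)(f)$ lies in the $\tau$-isotypic subspace, which is irreducible under $K$. The operators $\mathcal M_Q(\lambda,\pi)$ commute with $K$, so they act on it by scalars. Replacing $\pi$ by $\pi_\lambda$ multiplies $c^\beta$ by $q^{-\lambda(\beta_L)}$. Apply Proposition \ref{prop:GK} and induction in stages. The isomorphisms $j$ cancel, and the scalar is
\[
 \prod_{\beta\in\Phi_P\setminus\Phi_Q}k(c^\beta,\lambda(\beta_L)),\qquad
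 k(x,z)=\frac{\bc(xq^{-z})\,\bc(x^{-1})}{\bc(xq^{-z/2})\,\bc(x^{-1}q^{z/2})}.
\]
We have $k(x,0)=1$. With $\ell(x)=x\bc'(x)/\bc(x)=\frac x{1-x}-\frac{q^{-1}x}{1-q^{-1}x}$, we find
\[ \partial_zk(x,0)=-\frac{\log q}{2}\bigl(\ell(x)+\ell(x^{-1})\bigr)=-\wp(x). \]

Now recall \cite[Lemma 7.1]{Ar82}. A family of the form $\prod_{\beta\in\Phi_Q}k_\beta(\lambda(\beta_L))$, with $k_\beta$ analytic and $k_\beta(0)=1$, has limit
\[ \sum_\Sigma\vol\Bigl(\fa_L^\cG\Big/\sum_{\beta\in\Sigma}\Z\beta_L\Bigr)\prod_{\beta\in\Sigma}k_\beta'(0), \]
where $\Sigma$ runs over the subsets of $\Phi(\cG)$ that project to a basis of $\fa_L^\cG$. The lemma is stated there for reduced roots; this form follows by grouping the $\beta$ whose projections are positive multiples of one another. For $\beta\in\Phi_P$, take $k_\beta=1$ and $k_{-\beta}(z)=k(c^\beta,-z)$. Then $k'_{-\beta}(0)=\wp(c^\beta)$, and the limit is $\bfm_L^\cG(c)$.

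This proves the first assertion. The second follows from \eqref{eq:JI}.
\end{proof}

\section{Comparison of coefficients}\label{sec:comp}

\subsection{Reduction}
For a Levi subgroup $L$ and a set of roots $\Sigma$, put $\ZZ_\Sigma(L)=\{z\in\ZZ(L):z^\beta=1\text{ for all }\beta\in\Sigma\}$. For $H$ linear and $R$ a Levi subgroup, define
\[ \bfn_R^H=\sum_{\Sigma\in\cB^H(R)}[\ZZ_\Sigma(R):\ZZ(H)]^{-1}\,\wp_\Sigma. \]
The indices are finite because $\Sigma$ projects to a basis of $\fa_R^H$. The sum is $W^R$-invariant because $W^R$ acts trivially on $\ZZ(R)$. So $a\,\bfn^H_R\in\cA(R)$ for $a\in\C[\hat T]^{W^H}$. We prove the next lemma in \S\ref{sec:centres}.

\begin{lemma}\label{lem:comb}
Let $L$ be a Levi subgroup of $\cG$, let $t$ be elliptic for $L$, and put $L^!=L[t]$. Then
\[ \bfm_L^\cG=\sum_{s\in\cE_{L^!}(\cG)}i_{L^!}(\cG,\cG[s])\,\bfn_{L^!}^{\cG[s]}. \]
\end{lemma}

\begin{lemma}\label{lem:centre}
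Let $H$ be linear, $b\in\cA(H)$, and let $z\in T(\oo)$ be central in $H$. Then $S_R^H(z\gamma,[b]_H)=S^H_R(\gamma,[b]_H)$.
\end{lemma}
\begin{proof}
Only one fibre of the Harish-Chandra map is involved, so we may assume that $b$ is a polynomial. Spherical functions on $H$ are invariant under $z$, so $r_R^H(\cdot,b)$ is too. The element $z$ is central in every Levi subgroup of $H$ and in every $H[s]$. By \eqref{eq:rI} and induction on $\dim H$, the function $\bI_R^H(\cdot,[b]_H)$ is invariant under $z$. By \eqref{eq:match} in situation (B), Proposition \ref{prop:FL} and a second induction, so is $S^H_R(\cdot,[b]_H)$.
\end{proof}

For $H$ linear and $a\in\C[\hat T]^{W^H}$, put
\[ \sigma_R^H(\gamma,a)=\sum_{L'\in\cL^H(R)}S_R^{L'}\bigl(\gamma,[a\,\bfn^H_{L'}]_{L'}\bigr). \]

\begin{proposition}\label{prop:key}
In situations (A) and (B),
\[ r^\cG_{M^!}(\gamma,a)=\sum_{s\in\cE_{M^!}(\cG)}i_{M^!}(\cG,\cG[s])\,\sigma^{\cG[s]}_{M^!}(\gamma[s],a). \]
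\end{proposition}
\begin{proof}
Apply Theorem \ref{thm:match} to each term of \eqref{eq:rI}, and compute the transfers by Proposition \ref{prop:FL}. This gives
\[
 r^\cG_{M^!}(\gamma,a)=\sum_{L\in\cL(M)}\ \sum_{t\in\cE_{M^!}(L)}i_{M^!}(L,L[t])\,S^{L[t]}_{M^!}\bigl(z_M^L[t]\gamma,\,[a\,\bfm_L^\cG]_{L[t]}\bigr).
\]
Expand $\bfm_L^\cG$ by Lemma \ref{lem:comb}, which introduces a sum over $s\in\cE_{L[t]}(\cG)$. The element $z_L^\cG[s]\in T(\oo)$ is central in $L[t]$. By Lemma \ref{lem:centre} and \eqref{eq:trans}, we may replace $z_M^L[t]\gamma$ by $\gamma[s]$ and merge the two coefficients. We obtain
\[
 r^\cG_{M^!}(\gamma,a)=\sum_{(L,t,s)}i_{M^!}(\cG,\cG[s])\,S^{L[t]}_{M^!}\bigl(\gamma[s],\,[a\,\bfn_{L[t]}^{\cG[s]}]_{L[t]}\bigr).
\]

It remains to see that $(L,t,s)\mapsto(s,L[t])$ is a bijection onto the set of pairs $(s,L')$ with $s\in\cE_{M^!}(\cG)$ and $L'\in\cL^{\cG[s]}(M^!)$. Given such a pair, ellipticity forces $\fa_L=\fa_{L'}$. So $L$ must be the Levi subgroup with $\Phi(L)=\Phi(\cG)\cap\fa_{L'}^\perp$, and $t$ must be the class of $s$ modulo $\ZZ(L)$. This choice works. Indeed $L\supset M$, because $\fa_{L'}\subset\fa_{M^!}=\fa_M$. Also $\Phi(L[t])=\Phi(\cG[s])\cap\fa_{L'}^\perp=\Phi(L')$. Finally $\Phi(L')$ spans $\fa_{L'}^\perp$, so $\fa_L=\fa_{L'}$ and $t$ is elliptic for $L$.
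\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in characteristic zero]
In situation (B), Proposition \ref{prop:key} says that the functions $\sigma_R^H$ satisfy the recursion \eqref{eq:defs}. Hence $\sigma_R^H=s_R^H$ for all linear $H$. In situation (A), the proposition is then the assertion of the theorem.
\end{proof}

\subsection{A computation with centres}\label{sec:centres}
\begin{proof}[Proof of Lemma \ref{lem:comb}]
For $s\in\cE_{L^!}(\cG)$ we have $\fa_{L^!}^{\cG[s]}=\fa_L^\cG$. So $\cB^{\cG[s]}(L^!)$ consists of the $\Sigma\in\cB^\cG(L)$ whose roots are trivial on $s$, and $\wp_\Sigma$ has the same meaning on both sides. Fix $\Sigma\in\cB^\cG(L)$. We show that $\wp_\Sigma$ has coefficient $1$ on the right.

Let $E_\Sigma$ be the set of $s\in t\ZZ(L)/\ZZ(\cG)$ on which the roots in $\Sigma$ are trivial. Each such $s$ is elliptic, since $\Phi(\cG[s])$ contains $\Phi(L^!)$ and $\Sigma$, which together span $\fa_T^\cG$. The $\beta_L$ for $\beta\in\Sigma$ are linearly independent, so the map $\ZZ(L)^0\to(\C^\times)^\Sigma$, $z\mapsto(z^\beta)$, is surjective. This has two consequences. First, $E_\Sigma$ is a torsor under $\ZZ_\Sigma(L)/\ZZ(\cG)$. Second, $\ZZ(L^!)=\ZZ_\Sigma(L^!)\ZZ(L)$, and therefore
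\[ [\ZZ(L^!):\ZZ(L)]=[\ZZ_\Sigma(L^!):\ZZ_\Sigma(L)]. \]
Each $s\in E_\Sigma$ thus contributes
\[
 \frac{[\ZZ(L^!):\ZZ(L)]}{[\ZZ(\cG[s]):\ZZ(\cG)]\,[\ZZ_\Sigma(L^!):\ZZ(\cG[s])]}
 =\frac{[\ZZ_\Sigma(L^!):\ZZ_\Sigma(L)]}{[\ZZ_\Sigma(L^!):\ZZ(\cG)]}=\frac1{|E_\Sigma|}.
\]
These contributions add up to $1$.
\end{proof}

\section{Positive characteristic}\label{sec:pos}
In this section $p$ is odd.

\subsection{Gauss integrals}
We first remove the covering from the integrand. Here $F$ may have either characteristic. For a non-degenerate quadratic form $Q$, the integral of $\psi\circ Q$ over a large lattice is non-zero and independent of the lattice. Its quotient by its absolute value is the Weil index $\epsilon(Q)$ \cite{We64}. If $g$ is symplectic and $\det(g-1)\ne0$, put $Q_g(w)=\frac12\ang{(g-1)^{-1}w|w}$. This form is non-degenerate when $\det(g+1)\neq0$. We give $\Lambda$ volume one.

\begin{lemma}\label{lem:gauss}
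Let $\delta\in M(F)$ correspond to the $G$-regular element $\gamma$. For $x\in G(F)$,
\[
 \Delta(\gamma,\tilde\delta)\,\overline{\Xi(x^{-1}\tilde\delta x)}=\Delta_0\,\epsilon(Q_{\delta'})\,|\det(\delta-1)|^{-1/2}\int_\Lambda\psi(-Q_\delta(xw))\dd w.
\]
Moreover $\Delta_0=\epsilon(\tr_{E^\#/F}(\kappa N_{E/E^\#}))/\epsilon(\tr_{E^\#/F}N_{E/E^\#})$.
\end{lemma}
\begin{proof}
Suppose $\det(g-1)\neq0$. The distribution $w\mapsto\tr(\omega(\tilde g)\rho(w))$ is the function $\Theta(\tilde g)\psi(Q_g(w))$, and $|\Theta(\tilde g)|=|\det(g-1)|^{-1/2}$; see \cite{Th}. The dependence on $w$ follows from the relation $\rho(gu)\omega(\tilde g)=\omega(\tilde g)\rho(u)$ and the cyclicity of the trace. Integrating over $\Lambda$ gives
\[ \Xi(\tilde g)=\Theta(\tilde g)\int_\Lambda\psi(Q_g(w))\dd w. \]

From the formula for $\rho$, the operator $\int_{\varpi^{-k}\Lambda}\rho(w)\dd w$ is the projector onto the $\varpi^k\Lambda$-invariants, followed by $\phi(z)\mapsto\phi(-z)$. Let $k\to\infty$. If $\det(g^2-1)\ne0$, we find that $(\Theta^+-\Theta^-)(\tilde g)$ is a positive multiple of $\epsilon(Q_g)\Theta(\tilde g)$. Apply this to $\tilde\delta'$. The character $\Theta$ is multiplicative for orthogonal sums, and it is positive on the $\GL$ factors by \eqref{eq:schr}. So \eqref{eq:Delta} becomes
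\[ \Delta(\gamma,\tilde\delta)=\Delta_0\,\epsilon(Q_{\delta'})\,\Theta(\tilde\delta)/|\Theta(\tilde\delta)|, \]
and the first formula follows. The second is Weil's formula for the index of a multiple of a norm form \cite{We64}, applied to each factor of $E^\#$ with the character $\psi\circ\tr$.
\end{proof}

\subsection{Close fields}
Let $F=\mathbb F_q(\!(\varpi)\!)$. For $N\ge1$, let $F_N$ be obtained from the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ by adjoining $\varpi_N=p^{1/N}$. Its ring of integers $\oo_N$ satisfies $\oo_N/\varpi_N^N\simeq\oo/\varpi^N$. Choose a character $\psi_N$ of $F_N$, trivial on $\oo_N$, that agrees with $\psi$ on $\varpi_N^{-N}\oo_N/\oo_N\simeq\varpi^{-N}\oo/\oo$. All our algebraic groups are defined over $\Z[\frac12]$, so they have counterparts over each $F_N$.

Fix a non-principal ultrafilter on the positive integers; ``almost all $N$'' refers to it. Let ${}^*F\supset{}^*\oo$ be the ultraproducts of the $F_N$ and the $\oo_N$, and write $\varpi$ for $(\varpi_N)$. Put
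\[ \cO={}^*\oo[\varpi^{-1}]. \]
The ring ${}^*\oo$ is a henselian valuation ring, hence so is its localization $\cO$. The maximal ideal of $\cO$ is $\bigcap_{k\geq 0}\varpi^k\,{}^*\oo$, and its residue field is $F$. Write $y\mapsto\bar y$ for reduction. For $y=(y_N)\in\cO$ and almost all $N$, we have $\psi_N(y_N)=\psi(\bar y)$, and also $|y_N|=|\bar y|$ if $y$ is a unit.

Let $Y$ be a smooth affine $\cO$-scheme with a nowhere vanishing differential form $\eta$ of top degree. Choosing representatives for the equations gives pairs $(Y_N,\eta_N)$ over $F_N$, for almost all $N$. The ultraproduct of the sets $Y_N(F_N)$ is $Y({}^*F)$, which contains $Y(\cO)$.

\begin{lemma}\label{lem:approx}
Let $\varphi\in C_c^\infty(Y(F))$, and let $\varphi_N$ be functions on $Y_N(F_N)$. Assume that for each $y=(y_N)\in Y({}^*F)$ and almost all $N$,
\[ \varphi_N(y_N)=\begin{cases}\varphi(\bar y)&\text{if }y\in Y(\cO),\\0&\text{otherwise}.\end{cases} \]
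Then $\int\varphi_N|\eta_N|=\int\varphi\,|\bar\eta|$ for almost all $N$.
\end{lemma}
\begin{proof}
Embed $Y$ in $\mathbb A^r_\cO$, and let $m$ be its relative dimension. For $y\in Y(\cO)$ and $k\geq0$, consider the ball of points of $Y(F)$ congruent to $\bar y$ modulo $\varpi^k$, and the corresponding ball about $y_N$ in $Y_N(F_N)$. We claim that if $k$ is large in terms of $y$, these balls have the same volume for almost all $N$.

Use a translation and an element of $\GL(r,{}^*\oo)$ to arrange that $y=0$ and that the tangent space is spanned by the first $m$ coordinates. Near $y$, the scheme is then defined by equations $x_j=g_j(x)$ for $j>m$, where the polynomials $g_j$ have no terms of degree $\le1$. Also $\eta=u\dd x_1\wedge\dots\wedge\mathrm dx_m$, where $u$ is a quotient of polynomials whose constant terms are units of $\cO$. The finitely many coefficients involved lie in $\varpi^{-k_0}\,{}^*\oo$ for some integer $k_0$. By Hensel's lemma, for $k$ large each ball is the graph of a function on the ball of radius $q^{-k}$ in $m$-space, and $|u|$ is constant on it. Its volume is $|u(0)|q^{-km}$, which proves the claim.

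Every point of $Y(F)$ lifts to $Y(\cO)$. Two balls are either nested or disjoint. So by compactness, $\varphi$ is a finite linear combination of characteristic functions of balls as in the claim. Let $\varphi_N'$ be the same combination over $F_N$. It also satisfies the hypothesis of the lemma. If $\varphi_N\neq\varphi_N'$ for almost all $N$, points $y_N$ where they differ would contradict that hypothesis. So $\varphi_N=\varphi'_N$ for almost all $N$, and the claim concludes the proof.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main} in positive characteristic]
Lift $\gamma$ to $M^!(\cO)$. This gives elements $\gamma_N\in M^!(F_N)$, which are $G$-regular for almost all $N$. The centralizer $S$ of the lift is a torus over $\cO$. Both sides of the theorem scale in the same way with the measure on this torus. So we may use the measures on $S(F)$ and $S(F_N)$ defined by one invariant form $\eta_S$ over $\cO$.

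\emph{Step 1: the integrals.} Let $X\subset M_\cO$ be the closed subscheme of elements corresponding to $\gamma$; it is defined by prescribing separable characteristic polynomials in the factors of $M$. It is \'etale locally isomorphic to $T\backslash M$, and its stabilizers are identified with $S$. So $X$ is smooth and carries the invariant form $\eta_M/\eta_S$, where $\eta_M$ is an invariant form on $M$ over $\Z[\frac12]$. Take $P=MU\in\cP(M)$, and let $\eta$ be the product of this form with an integral invariant form on $U$. The orbits of $M(F)$ in $X(F)$ are open. For $f=f_\nu=\one_{K\varpi^\nu K}\overline\Xi$, the Iwasawa decomposition gives
\begin{equation}\label{eq:integral}
 r^{\tilde G}_{M^!}(\gamma,\hat f)=C\int_{X(F)\times U(F)}|D^G(\delta)|^{1/2}\,\Delta(\gamma,\tilde\delta)\,f(u^{-1}\tilde\delta u)\,v_M(u)\,|\bar\eta|,
\end{equation}
where $C$ depends only on $M$ and $q$. The integrand is locally constant with compact support. The same formula holds over $F_N$. We check the hypothesis of Lemma \ref{lem:approx} for $Y=X\times U$.

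Suppose that the integrands do not vanish at $(\delta,u)\in Y({}^*F)$. Then $g=u^{-1}\delta u$ lies in $G({}^*\oo)\varpi^\nu G({}^*\oo)$, hence in $P(\cO)$. Its Levi component $\delta$ therefore lies in $X(\cO)$. Since $D^G(\delta)$ is a unit, $u\mapsto\delta^{-1}u^{-1}\delta u$ is an automorphism of the scheme $U_\cO$. So $u\in U(\cO)$.

Now let $(\delta,u)\in Y(\cO)$, and write the integrand by means of Lemma \ref{lem:gauss}. Each factor has the same value over $F$ and over $F_N$, for almost all $N$.
\begin{itemize}
\item The elements $D^G(\delta)$ and $\det(\delta-1)$ are units of $\cO$, so their absolute values agree.
\item The Cartan and Iwasawa decompositions over the $F_N$ assemble into decompositions of $u^{-1}\delta u$ and $u$ over $\cO$, with compact factors in $G({}^*\oo)$. These can be reduced to $F$. So the double cosets and the weights $v_M(u)$ agree.
\item The form $Q_\delta\circ u$ has coefficients in $\varpi^{-k}\,{}^*\oo$ for some integer $k$. Its Gauss integral is an average over $\Lambda/\varpi^k\Lambda$ of values of $\psi$ on $\varpi^{-k}\oo/\oo$, so these integrals agree.
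\item The decomposition $W'\oplus W''$, the \'etale algebra $E$ and the unit $\kappa$ are defined over $\cO$. So the three quadratic forms whose Weil indices occur are non-degenerate over $\cO$, and can be diagonalized there. The index of $x\mapsto bx^2$, for $b\in\cO^\times$, is computed by a finite Gauss sum at a level bounded in terms of $v(\bar b)$. So the indices agree.
\end{itemize}
By Lemma \ref{lem:approx}, the integral \eqref{eq:integral} has the same value for $(F,\gamma)$ and for $(F_N,\gamma_N)$, for almost all $N$.

Let $H$ be one of the linear groups obtained by unwinding the recursion \eqref{eq:defs} for $G[s]$. The same argument applies to $r^H_{M^!}(\gamma[s],\hat h)$, where $h$ is the characteristic function of a double coset. In this case $X$ is the geometric class of $\gamma[s]$ in $M^!$, and only the first two items are needed.

\emph{Step 2: the Satake transforms.} The coefficient of $c^\xi$ in $\hat f_\nu$ is the normalized orbital integral of $f_\nu$ at a regular element of $\varpi^\xi T(\oo)$. It is an integral of the form \eqref{eq:integral}, with $M=T$ and the weight replaced by $1$. Only finitely many $\xi$, depending on $\nu$ alone, can occur. By the argument of Step 1, the polynomial $\hat f_\nu$ is the same for $F$ and for almost all $F_N$. The same holds for the polynomials $\hat h$.

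\emph{Step 3: conclusion.} Fix $a$. Write it as a finite linear combination of the $\hat f_\nu$, and, for each of the finitely many groups $H$, as a finite linear combination of the $\hat h$. By \eqref{eq:defs}, the assertion of the theorem becomes a linear relation among finitely many of the integrals of Step 1. By Steps 1 and 2, these integrals and their coefficients are the same for $F$ and for almost all $F_N$. The relation holds over each such $F_N$, which has characteristic zero. Hence it holds over $F$.
\end{proof}

\end{document}
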